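\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\rd}{{\rm d}}
\newcommand{\sd}{{*\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\bf Energy and angular momentum of nonlinear gravitational waves
near the Schwarzschild solution -- exact quasilocal reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quasilocal gauge-invariant description of gravitational waves outside a
Schwarzschild horizon, known for linearized gravity, is extended to the full
vacuum equations near the Schwarzschild solution. The Cauchy data are
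parametrized by the area and spin of the horizon and by four unconstrained
functions. They are reconstructed from elliptic equations on single spheres
and one ordinary differential equation for the Hawking mass. Every vacuum
metric close to Schwarzschild in a wedge around a static slice is described in
this way. The four functions are exact canonical coordinates, and the angular
momentum of the waves is exactly bilinear in them. The Hawking mass of a
boundary sphere is the exact hamiltonian of the region inside it. Its limit,
the ADM mass, is an analytic function of the free data. Up to a small relative
error, it exceeds the irreducible mass by the rotational energy plus the
Regge--Wheeler--Zerilli energy.
\end{abstract}

\section{Introduction}

Section 2 contains the (2+1)-form of the vacuum constraints and a nonlinear
version of the ``quasilocal gauge'' of Jezierski \cite{J}. In \cite{J} the
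linearized field on the Schwarzschild background was reduced to four
gauge-invariant canonical variables, which obey the Regge--Wheeler and Zerilli
equations (see also \cite{Moncrief}, and \cite{JW} for a cosmological
constant). The field is recovered from them sphere by sphere, and its energy
and angular momentum are quadratic forms in them. Our aim is to obtain such a
description without linearizing. The gauge is built from the rigid spheres and
the equilibrated coordinates of \cite{GJKL}, \cite{GJK}. We use those rigid
spheres which have constant spacetime mean curvature \cite{CS} and are time
flat \cite{BJ}.

In section 3 we define the charges and the free data, and in section 4 we solve
the constraints. Spherical foliations have been used for this purpose in
\cite{JK}, \cite{Bartnik}, \cite{Racz}. The closest result is due to Chen and
Klainerman \cite{CK}, who construct exterior data from four free scalars by
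means of a coupled system of radial transport equations and elliptic equations
on spheres. In our gauge no function on the sphere is transported: only the
mass and the angular momentum pass from one sphere to the next. The
construction is also regular on the horizon.

Section 5 shows that the free data are canonical variables. The classical
reduction of \cite{ADM} requires three-dimensional elliptic equations. Around a
black hole, the reduction of \cite{NT} leads to an implicit hamiltonian which
is evaluated order by order. We do not know of an earlier reduction near
Schwarzschild which is exact, canonical and quasilocal at the same time.

Section 6 is concerned with the generators. Jezierski, Kijowski and Waluk
\cite{JKW} proved that the Hawking mass of a rigid sphere agrees to second
order with the hamiltonian of \cite{J} (for the second variation of the ADM
mass see also \cite{HW}). We show that it is the hamiltonian of the nonlinear
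theory, and that the formula of \cite{J} for the angular momentum receives no
corrections at all.

Appendix A contains the existence proof and the estimates, Appendix B the
symplectic computations, and Appendix C the proof that the gauge can be
reached.

\section{Cauchy data in the rigid gauge}

Let $\Sigma=[0,\infty)\times S^2$, with radial coordinate $s$ and spheres
$S_s$. A prime means $\partial_s$. Unless they carry a subscript $\gamma$, the
operations $\nabla$, $\Delta$, $\dv$, $\cdot$, $|\ |$ and the integral $\oint$
refer to the unit round metric $\sigma$. The differential $\rd f$ of a function
is taken along the sphere. We put
$(\sd f)^B=\varepsilon^{AB}\nabla_Af$ and
$\curl b=\varepsilon^{AB}\nabla_Ab_B$, so that
$\oint\sd f\cdot b=-\oint f\curl b$. The mean of $f$ is $\av f$, and its part
with multipoles $l\ge2$ is $\ul f$. The rotation fields are $Z_i$, with
$Z_3=\partial_\phi$. Finally
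$({\cal C}b)_{AB}=\nabla_Ab_B+\nabla_Bb_A-\sigma_{AB}\dv b$, and
\begin{equation}\label{divC}
\dv{\cal C}(\rd f_1+\sd f_2)=\rd(\Delta+2)f_1+\sd(\Delta+2)f_2 .
\end{equation}
In particular $\dv$ maps traceless symmetric tensors isomorphically onto
one-forms with $l\geq2$.

Consider Cauchy data $(g,K)$, where $K=\frac12{\cal L}_{\bf n}g$ for the future
normal $\bf n$. The ADM momentum is $P^{kl}=\sqrt g\,(K^{kl}-g^{kl}\tr K)$. We
write
\[
g=u^2\rd s^2+\gamma_{AB}(\rd x^A+\beta^A\rd s)(\rd x^B+\beta^B\rd s),
\qquad\gamma=\lambda\sigma .
\]
Let $\nu=u^{-1}(\partial_s-\beta)$ and $D=\partial_s-{\cal L}_\beta$. We treat
$\lambda$ as a density. The mean curvature $H$ and the shear $\hat\chi$ of
$S_s$ are given by
\begin{equation}\label{kin}
u\lambda H=D\lambda=\lambda'-\dv(\lambda\beta),\qquad
u\hat\chi=-\tfrac12\lambda\,{\cal C}\beta .
\end{equation}
The tensor $K$ splits into $\kappa=K(\nu,\nu)$, $\omega_A=K(\nu,\partial_A)$,
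the tangential trace $k$ and the tangential traceless part $\hat K$. With
$\cal K$ the Gauss curvature of $\gamma$, the vacuum constraints take the
standard form
\begin{align}
&DH-u\kappa k=u{\cal K}-\Delta_\gamma u-u|\omega|_\gamma^2
 -\tfrac u4(3H^2-k^2)-\tfrac u2(|\hat\chi|^2_\gamma+|\hat K|^2_\gamma),
 \label{c1}\\
&Dk-u\kappa H=u\dv_\gamma\omega+2(\omega\cdot\rd u)_\gamma
 -\tfrac u2Hk-u(\hat\chi\cdot\hat K)_\gamma,\label{c2}\\
&D\omega+uH\omega+\dv_\gamma(u\hat K)+\tfrac12\rd(uk)-u\,\rd k-\rd(u\kappa)=0 .
 \label{c3}
\end{align}

We say that the data are in the {\em rigid gauge} if the following four
conditions hold.
\begin{description}
\item[G1.] $\lambda=r^2\Lambda$, where $r=r(s)$, $\Lambda=1+x$ and $x=\ul x$.
Thus $r$ is the area radius, and $\ol f:=\av{\Lambda f}$ is the mean with
respect to $\gamma$.
\item[G2.] There is a function $a$ on $\Sigma$ such that
\[
H=h\cosh a,\quad k=h\sinh a,\quad h:=\frac{2s}{r^2},\qquad
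\dv\alpha=0\ \mbox{ for }\ \alpha:=\omega-\rd a .
\]
\item[G3.] $\curl(\Lambda\beta)$ has no dipole part.
\item[G4.] $\ol{hW+2q}=0$, or equivalently $\ol p=2h\ol W$, where
\[
U:=u\cosh a,\quad W:=u\sinh a,\quad q:=u\kappa-Da,\quad p:=hW-2q .
\]
\end{description}
By G2 both null expansions of $S_0$ vanish, as on the bifurcation sphere of the
Schwarzschild solution. We call $S_0$ the horizon. The choice $h=2s/r^2$ and
G4 fix the spherically symmetric part of the gauge. They are chosen so that
this part is regular at $s=0$ and drops out of the symplectic form.

The spacetime meaning of these variables is as follows. The frame
\[
e_0=\cosh a\,{\bf n}-\sinh a\,\nu,\qquad e_1=\cosh a\,\nu-\sinh a\,{\bf n}
\]
of the normal bundle of $S_s$ has expansions $\theta_0=0$, $\theta_1=h$ and
connection form $\alpha$. The sphere moves with velocity $u\nu=Ue_1+We_0$, and
its frame is boosted at the rate $q$.

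Take (\ref{c1})$\,\mp\,$(\ref{c2}) and use $H\mp k=he^{\mp a}$ together with
$(\nabla\pm\omega)^2_\gamma u=e^{\mp a}(\nabla\pm\alpha)^2_\gamma(U\pm W)$.
This gives
\begin{equation}\label{e12}
h'\pm qh=\Big[-(\nabla\pm\alpha)^2_\gamma+{\cal K}
-\tfrac12|\hat\chi\mp\hat K|^2_\gamma\Big](U\pm W)-\tfrac14h^2(3U\pm W).
\end{equation}
In (\ref{c3}) the terms $\rd Da$ and $hU\rd a$ cancel. After multiplication by
$\lambda$ there remains
\begin{equation}\label{e3}
D(\lambda\alpha)+\dv(u\hat K)+\tfrac12\lambda\,\rd p=0 .
\end{equation}
Given G2, the constraints are equivalent to (\ref{e12}) and (\ref{e3}).

\medskip\noindent
\underline{Remark 1} Suppose that $\theta_0=0$ and $\theta_1=h$ hold on one
sphere only. The same computation gives (\ref{e12}) and (\ref{e3}) on that
sphere, with $h'$ replaced by $D(\theta_1\mp\theta_0)$. In terms of the shears
$\hat\chi_0,\hat\chi_1$ of $e_0,e_1$ we have
$u\hat K=U\hat\chi_0+W\hat\chi_1$ and
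$(U\pm W)|\hat\chi\mp\hat K|^2_\gamma
=(U\mp W)|\hat\chi_1\mp\hat\chi_0|^2_\gamma$.
The equations are therefore linear in $(U,W,q)$. By linearity they give the
first variation of $\theta_0,\theta_1,\alpha$ under every deformation of such a
framed sphere in a vacuum spacetime, spacelike or not.

\section{Charges and free data}

By G2 we can write $\alpha=r^{-2}\sd\Psi$ with $\av\Psi=0$. The {\em free data}
$z=(x,X,y,Y)$ consist of the function $x$ from G1 and
\begin{equation}\label{free}
X:=r^2\,\ul{(p-2\alpha\cdot\beta)},\qquad y:=\ul\Psi,\qquad
Y:=2\curl(\Lambda\beta).
\end{equation}
All four contain only multipoles $l\ge2$. The polar variable $x$ describes the
metric of $S_s$, and the axial variable $y$ describes its normal connection.

Put $\rho:=s/r$. The Hawking mass of $S_s$ is
\begin{equation}\label{mass}
m=\frac r2\Big(1-\frac1{16\pi}\oint\lambda(H^2-k^2)\Big)=\frac r2(1-\rho^2),
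\quad\mbox{so that}\quad r=m+\sqrt{m^2+s^2}.
\end{equation}
Its angular momentum is
\begin{equation}\label{Jdef}
J_i:=-\frac1{8\pi}\oint\lambda\,\alpha\cdot Z_i
=-\frac1{8\pi}\oint\Lambda\,\sd\Psi\cdot Z_i .
\end{equation}
The values at $s=0$ are denoted by $m_0$ and $J_0$. The area of the horizon is
$16\pi m_0^2$. Since the matrix $\av{\Lambda Z_i\cdot Z_j}$ is positive,
(\ref{Jdef}) determines the dipole part of $\Psi$ from $x$, $y$ and $J$.

Multiply (\ref{e3}) by $Z=Z_i$ and integrate over the sphere. The term with
$\hat K$ drops out and we are left with
\[
-8\pi J_i'=\oint\big(\lambda\alpha\cdot{\cal L}_Z\beta+\tfrac12p\,Z\lambda\big)
=\oint\big(\sd\Psi\cdot{\cal L}_Z(\Lambda\beta)
+\tfrac12r^2(p-2\alpha\cdot\beta)Zx\big).
\]
Hence these three components of (\ref{e3}) are equivalent to
\begin{equation}\label{Js}
J_i(s)=J_{0i}-\frac1{16\pi}\int_0^s\oint(X\,Z_ix+Y\,Z_iy).
\end{equation}
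Thus $J(s)$ and $\Psi$ are known explicitly once $J_0$ and $z$ are given.

\section{Quasilocal solution of the constraints}

Let us introduce the dimensionless quantities
\[
b:=r\beta,\qquad\tilde p:=rp,\qquad T:=u\hat K/r,\qquad
A:=u\hat\chi/r=-\tfrac12\Lambda\,{\cal C}b,
\]
\[
{\cal S}:=\frac{|A|^2+|T|^2}{2\Lambda(U^2-W^2)},\qquad
{\cal P}:=\frac{A\cdot T}{\Lambda(U^2-W^2)},\qquad U_0:=\frac2{1+\rho^2}.
\]
Equation (\ref{kin}) now reads $D\lambda=\lambda hU$. Its mean is
$r'=\rho\ol U$, which by (\ref{mass}) is the same as
\begin{equation}\label{ode}
m'=\tfrac12\rho(1+\rho^2)(\ol U-U_0).
\end{equation}
It implies $r^2h'=2-4\rho^2\ol U$. Define
\[
LF:=-\Delta F+\big(1-\tfrac12\Delta\ln\Lambda-3\rho^2\Lambda-|\alpha|^2
-{\cal S}\big)F .
\]
The half-sum and half-difference of (\ref{e12}), equation (\ref{e3}), the rest
of (\ref{kin}), and finally G3, G4 and (\ref{free}) become
\begin{align}
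&LU-2\alpha\cdot\rd W+{\cal P}W=\Lambda(2-4\rho^2\ol U),\label{s1}\\
&LW-2\alpha\cdot\rd U+{\cal P}U=-\rho\Lambda\tilde p,\label{s2}\\
&rx'\alpha+\Lambda\,\sd(\Psi'/r)-\Lambda{\cal L}_b\alpha-\dv(\Lambda b)\,\alpha
 +\dv T+\tfrac12\Lambda\,\rd\tilde p=0,\label{s3}\\
&rx'-\Delta f=2\rho\Lambda(U-\ol U),\label{s4}\\
&\ol{\tilde p}=4\rho\ol W,\qquad\ul{\tilde p-2\alpha\cdot b}=X/r,\label{s5}
\end{align}
where
\[
\Lambda b=\rd f+\tfrac12\sd\Delta^{-1}(rY),\qquad\av f=0 .
\]
The unknowns and the given quantities are, respectively,
\begin{equation}\label{wz}
w=(U-U_0,\,W,\,f,\,\tilde p,\,T),\qquad
\zeta=(x,\,\Psi/r^2,\,rx',\,\Psi'/r,\,X/r,\,rY).
\end{equation}
No radial derivative of $w$ occurs, so (\ref{s1})--(\ref{s5}) is a system on a
single sphere.

Fix an integer $n\geq5$ and a decay exponent $0<\tau\le1$, and put $R:=1+s$.
We use free data of class $C^n$ in $s$, with the norm
\[
\|z\|:=\sup_{s\geq0}\ R^{1+\tau}\sum_{j=0}^n
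\big\|(R\partial_s)^j(x,\,X/R,\,y/R^2,\,RY)\big\|_{H^{n+1}(S^2)} .
\]
No condition is imposed at $s=0$. Constants depend only on $n$ and $\tau$. The
unit of length is chosen so that $\frac12<m_0<2$.

\begin{Theorem}\label{T1}
There is $\eps_0>0$ such that every $(m_0,J_0,z)$ with
$\eps:=|J_0|+\|z\|<\eps_0$ comes from a solution
$(g,K)\in C^{n-1}\times C^{n-2}$ of the vacuum constraints on $\Sigma$ in the
rigid gauge. It is the only such solution with $w$ uniformly small. Moreover:
\begin{enumerate}
\item The values of $(g,K)$ on $S_s$ depend only on $s$, $m(s)$, $J(s)$ and the
values of $z,z',z''$ on $S_s$.
\item The mass $m(s)$ and its limit $M$ at infinity are real-analytic functions
of $(m_0,J_0,z)$.
\item In cartesian components $g-g_M=O(r^{-1-\tau})$ and $K=O(r^{-2-\tau})$,
with the corresponding decay of derivatives. Here $g_M$ is the spatial
Schwarzschild metric of mass $M$. Thus $M$ is the ADM mass.
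\end{enumerate}
\end{Theorem}
The proof is given in Appendix A.

\medskip\noindent
\underline{Remark 2} On any interval where $z=0$ and $J=0$ we have $w=0$, so
the data there are exactly Schwarzschild. Take for example $J_0=0$, $X=y=0$ and
any small $x,Y$ supported in a shell. The result is Schwarzschild with mass
$m_0$ inside the shell and with mass $M$ outside. Such data are usually
obtained by gluing \cite{Corvino}. This preservation of supports was the reason
for preferring the quasilocal gauge in \cite{J}.

\medskip
The next theorem says that the gauge excludes no nearby spacetime. Let
${\bf g}_0$ be the Kruskal metric of mass 1. Let $S_{t,s}$ be its symmetry
sphere at Killing time $t$ and $r=1+\sqrt{1+s^2}$, equipped with the static
frame. For $s=0$ this is the bifurcation sphere, with a frame depending on $t$.
Fix an open set $\cal O$ which contains all $S_{t,s}$ with $|t|\le R/4$ and is
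the union of a relatively compact set and the wedge $\{r>3,\ |t|<r/2\}$. We use
Kruskal coordinates on the first part and cartesian coordinates on the second.

\begin{Theorem}\label{T2}
There are $n'$ and $\eps_1>0$ with the following property. Let $\bf g$ be a
vacuum metric on $\cal O$ with
\[
|\partial^j({\bf g}-{\bf g}_0)|\le\eps\,r^{-1-\tau-j}\quad(j\le n'),\qquad
\eps<\eps_1 .
\]
Then $\cal O$ contains a one-parameter family of spacelike hypersurfaces
$\Sigma_t$, $|t|\le\frac18$, whose Cauchy data are given by Theorem \ref{T1},
with $|m_0-1|+|J_0|+\|z\|\le C\eps$. Among the hypersurfaces in the rigid gauge
whose framed spheres lie in a fixed scale-invariant neighbourhood of the family
$S_{t,s}$, each $\Sigma_t$ is determined by its framed boundary. Its
coordinates are unique up to one global rotation.
\end{Theorem}
This is proved in Appendix C. The free data are therefore gauge invariants: the
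geometry determines them up to the choice of a time and of an orientation of
the axes.

\section{Exact reduction of the symplectic form}

In Appendix B we derive the following identity. It holds for every variation of
data in the rigid gauge, on $V=[s_0,s_1]\times S^2$:
\begin{equation}\label{theta}
\int_VP^{kl}\delta g_{kl}=\int_V(X\delta x+Y\delta y)
-2\Big[\oint a\,\delta\lambda\Big]_{s_0}^{s_1}
+\delta\int_V\big(2\lambda h(aU-W)-yY\big).
\end{equation}
Here and below, functions on $V$ are integrated with $\int\rd s\oint$.

The ADM form of a region with boundary must be supplemented by a corner term,
which makes it insensitive to the angle at which the hypersurface meets the
boundary sphere \cite{Kij}. In our variables this angle is $a$. For variations
of the data of Theorem \ref{T1} we have $\delta a=O(R^{-1-\tau})$ and
$\delta\lambda=O(R)$, so the corner term at infinity vanishes. The exterior
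derivative of (\ref{theta}) gives the following result.

\begin{Theorem}\label{T3}
On the data of Theorem \ref{T1},
\[
\Omega:=\int_\Sigma\delta P^{kl}\wedge\delta g_{kl}
-2\oint_{S_0}\delta a\wedge\delta\lambda
=\int_\Sigma(\delta X\wedge\delta x+\delta Y\wedge\delta y).
\]
\end{Theorem}
All variations are allowed here, including those of $m_0$ and $J_0$. These
charges do not appear because their conjugates, the time and the orientation of
the horizon, are not recorded in the Cauchy data.

\section{Energy and angular momentum of nonlinear waves}

Consider a family of hypersurfaces in a vacuum spacetime which carry data from
Theorem \ref{T1}, such as the family in Theorem \ref{T2}. Decompose the
evolution vector as
\[
\partial_t=W_te_0+U_te_1+N^{\|},
\]
with $N^{\|}$ tangent to $S_s$. Let $q_t$ be the rate at which the frame is
boosted along $\partial_t-N^{\|}$. We define the mean rate of time
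${\cal N}(s)$ and the mean angular velocity $\varpi(s)$ of each sphere by
\begin{equation}\label{Nw}
{\cal N}:=\frac{r\,\ol{(hW_t+2q_t)}}{1+\rho^2},\qquad
\oint\Lambda\,(N^{\|}+\varpi^iZ_i)\cdot Z_j=0 .
\end{equation}
For the Schwarzschild time $W_t=\rho$ and $q_t=m/r^2$, so ${\cal N}=1$ and
$\varpi=0$.

\begin{Theorem}\label{T4}
For every variation of $(m_0,J_0,z)$ with $\delta x=\delta y=0$ on
$\partial V$,
\begin{equation}\label{ham}
\frac1{16\pi}\int_V(\dot x\,\delta X-\dot X\,\delta x
+\dot y\,\delta Y-\dot Y\,\delta y)
=\Big[{\cal N}\,\delta m+\varpi\cdot\delta J\Big]_{s_0}^{s_1}.
\end{equation}
The horizon charges evolve by $\dot m_0=0$ and
$\dot J_0=\varpi(0)\times J_0$. The ADM angular momentum is
\begin{equation}\label{JADM}
J^{\rm ADM}_i=J_{0i}-\frac1{16\pi}\int_\Sigma(X\,Z_ix+Y\,Z_iy).
\end{equation}
\end{Theorem}
The first two statements are proved in Appendix B. For the last, recall that
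$8\pi J_i^{\rm ADM}=-\lim\oint\lambda\,\omega\cdot Z_i$. The integral differs
from the one in (\ref{Jdef}) by
$\oint\lambda Z_ia=-r^2\oint a\,Z_ix=O(R^{-2\tau})$, so (\ref{JADM}) follows
from (\ref{Js}).

Let us spell out the dynamics contained in (\ref{ham}). Variations with
$\delta z=0$ have $\delta J(s)=\delta J_0$ and give
\[
{\cal N}(s)\frac{\partial m(s)}{\partial m_0}={\cal N}(0),\qquad
\varpi(s)=\varpi(0)-{\cal N}(s)\frac{\partial m(s)}{\partial J_0}.
\]
By Appendix A.2 both derivatives converge as $s\to\infty$, and the first is
$1+O(\eps^2)$. So $\cal N$ and $\varpi$ have limits at infinity. Suppose that
${\cal N}(0)\ne0$, as is the case in Theorem \ref{T2}. For any $s_1\le\infty$
we can then arrange ${\cal N}(s_1)=1$ and $\varpi(s_1)=0$, by reparametrizing
$t$ and applying a time-dependent rotation.

With this normalization, and with $m_0$, $J_0$ and the Dirichlet data of $x,y$
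fixed, the right-hand side of (\ref{ham}) for $s_0=0$ is $\delta m(s_1)$.
{\em The Hawking mass of $S_{s_1}$ is thus the exact hamiltonian of the region
between the horizon and $S_{s_1}$.} For $s_1=\infty$ we use variations
compactly supported in $(0,\infty)$ and obtain the closed system
\begin{align*}
&\dot x=16\pi\frac{\delta M}{\delta X},\quad
\dot X=-16\pi\frac{\delta M}{\delta x},\quad
\dot y=16\pi\frac{\delta M}{\delta Y},\quad
\dot Y=-16\pi\frac{\delta M}{\delta y},\\
&\dot m_0=0,\qquad\dot J_0=\frac{\partial M}{\partial J_0}\times J_0 .
\end{align*}
By Theorem \ref{T1} the perturbation series of this hamiltonian converges.

\subsection{Comparison with the linear theory}

Let ${\cal B}:=(\Delta+2)(\Delta+2-6m/r)^{-1}$,
${\cal M}:=(\Delta+2)\Delta^{-1}$ and $F:=rx'+\rho U_0{\cal B}x$. Define the
positive quadratic form
\begin{align}
{\cal E}:={}&\Big\langle-\frac14x(\Delta+2){\cal B}x+\frac{|\rd y|^2}{r^4}
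\Big\rangle\nonumber\\
&+\frac1{4U_0^2}\Big\langle F{\cal M}F+\frac{r^2}4Y{\cal M}Y
+\frac1{r^2}X{\cal M}^{-1}X+\frac4{r^2}y'{\cal M}^{-1}y'\Big\rangle .\label{E}
\end{align}
Let ${\cal H}:=\frac12\int_{2m_0}^\infty{\cal E}\,\rd r$, where $r(s)$ and all
coefficients are those of the Schwarzschild solution with $m=m_0$.

\begin{Theorem}\label{T5}
For the data of Theorem \ref{T1}, with $\eps_0$ small enough, $m(s)$ is
nondecreasing and
\[
\Big|\,M-m_0-\frac{|J_0|^2}{8m_0^3}-{\cal H}\,\Big|\le
C\eps\,\Big(\frac{|J_0|^2}{8m_0^3}+{\cal H}\Big).
\]
\end{Theorem}
The proof is in Appendix A.3. The error is small relative to the energy itself,
which may be much smaller than $\eps^2$; Taylor's formula would only give
$O(\eps^3)$. The consequence $M\ge m_0$ is a case of the Penrose inequality,
for which a general proof has been announced \cite{OA}. What Theorem \ref{T5}
adds is the size of the deficit.

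It remains to identify $\cal H$. At first order, G1 says that the traceless
angular part of the metric perturbation vanishes. For $l\ge2$, G2 is the
condition $Q=\Pi=0$ of \cite{J} (see \cite{JKW}). The definitions of the
invariants in section 4 of \cite{J}, with densities divided by $\sin\theta$,
then reduce to
\begin{align*}
&{\bf x}=-(\Delta+2)x,&&{\bf X}\,\rd r=-\Delta X\,\rd s,\\
&{\bf y}=-2r^{-2}\Delta y,&&{\bf Y}\,\rd r=-\tfrac12r^2(\Delta+2)Y\,\rd s .
\end{align*}
For $\bf X$ we have used the linear part of (\ref{s3}). Put $v=1-2m_0/r$,
${\cal A}=\Delta^{-1}(\Delta+2)^{-1}$ and $[\phi]^2=\phi{\cal A}\phi$. Since
$r'=\sqrt v\,U_0$, we find
\begin{align*}
16\pi{\cal H}=\frac12\int\rd r\oint\Big\{&\frac v{r^2}
\big([{\bf X}]^2+[{\bf Y}]^2\big)
+v[r{\bf x}_{,r}+{\cal B}{\bf x}]^2+v[r{\bf y}_{,r}+2{\bf y}]^2\\
&-{\bf x}\Big(\Delta+2-\frac{6m_0}r\Big)^{-1}{\bf x}
-{\bf y}\Delta^{-1}{\bf y}\Big\}.
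\end{align*}
The two radial terms have the form $v[\phi_{,r}+c_\pm\phi]^2$, with
$\phi=r{\bf x}$, $c_+=({\cal B}-1)/r$ and $\phi=r{\bf y}$, $c_-=1/r$. We
integrate the mixed terms by parts. The boundary terms vanish and the resulting
potentials are
\[
v^2c_+^2-v(vc_+)_{,r}-\frac v{r^2}\Delta{\cal B},\qquad
v^2c_-^2-v(vc_-)_{,r}-\frac v{r^2}(\Delta+2).
\]
These are the Zerilli and Regge--Wheeler potentials $V^{(+)}$ and $V^{(-)}$.
Hence $\cal H$ is the hamiltonian of section 7 of \cite{J}. Likewise, the
integral in (\ref{JADM}) is the angular momentum functional proposed there. Our
overall sign is that of the flux integral in section 3 of \cite{J}.

\section{Conclusions}

The quasilocal description of \cite{J} is the linearization of an exact one.
Near the Schwarzschild solution the vacuum field has unconstrained canonical
variables from which it is reconstructed sphere by sphere. In these variables
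the symplectic form and the angular momentum keep the form they have in the
linear theory. The whole nonlinearity is contained in the mass, which is found
from the single equation (\ref{ode}).

The results are local in phase space. Theorem \ref{T2} takes the bounds on the
spacetime metric in $\cal O$ as its hypothesis, and we make no claim that the
gauge persists for all time.

\appendix
\section{Reconstruction of the initial data}

\subsection{The problem on one sphere}

Put $\mu:=1-\rho^2=2m/r$ and $\upsilon:=U-U_0$. For the entries listed in
(\ref{wz}), let $\|w\|_j$ and $\|\zeta\|_j$ be the norms of
\[
w\in(H^{j+1})^2\times H^{j+2}\times(H^j)^2,\qquad
\zeta\in(H^{j+1})^2\times(H^j)^4 .
\]
We consider (\ref{s1})--(\ref{s3}) in $H^{j-1}$ and (\ref{s4})--(\ref{s5}) in
$H^j$. Both sides of (\ref{s4}) have zero mean. From (\ref{s3}) we omit the
three components along the $Z_i$, which are equivalent to (\ref{Js}). The
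difficulty is that the dipole eigenvalue of the linearized system is $3\mu$,
which tends to zero at infinity, as in \cite{HY}.

\begin{Lemma}\label{L}
There are $c_1,c_2>0$ such that for $0\le\rho<1$ and $\|\zeta\|_n\le c_1\mu$
the system has exactly one solution with $\|w\|_n\le c_2$. It has the form
$w=\mu\Phi(\rho,\zeta/\mu)$, where $\Phi$ is analytic for $\rho$ in a
neighbourhood of $[0,1]$ and $\Phi(\rho,0)=0$. Moreover
$|\ol U-U_0|\le C\|\zeta\|_n^2$.
\end{Lemma}

\noindent{\em Proof.} Since $H^{n-1}$ is an algebra, the equations are analytic
in $(\rho,\zeta,w)$ for small $\zeta,w$. They hold at $\zeta=w=0$. Let
$L_0:=-(\Delta+2-3\mu)$. Using $2-4\rho^2U_0=(1-3\rho^2)U_0$, we write them as
\begin{align}
&L_0\upsilon+4\rho^2\av\upsilon=\tfrac12U_0(\Delta+2)x+{\cal R}_1,
&&L_0W+\rho\tilde p={\cal R}_2,\nonumber\\
&\dv T+\tfrac12\rd\tilde p=-\sd y'/r+{\cal R}_3,
&&\Delta f+2\rho(\upsilon-\av\upsilon)=rx'+{\cal R}_4,\label{lin}\\
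&\av{\tilde p}-4\rho\av W={\cal R}_5,
&&\ul{\tilde p}=X/r+{\cal R}_6,\nonumber
\end{align}
where ${\cal R}(\rho,\zeta,w)$ vanishes to second order at $\zeta=w=0$. We
solve for the left-hand sides by multipoles.

1. For $l\ge2$ we have $L_0\geq4$. We obtain in turn $\upsilon$, $f$,
$\tilde p$, $W$ and, by (\ref{divC}), $T$.

2. For $l=0$ we get $(1+\rho^2)\av\upsilon=\av{{\cal R}_1}$ and
$(1+\rho^2)\av W=\av{{\cal R}_2}-\rho{\cal R}_5$, and then $\av{\tilde p}$.

3. For $l=1$ there is no term linear in $\zeta$. The third equation gives
$\tilde p$. The first, second and fourth then give $\mu\upsilon$, $\mu W$ and
$\mu f$.

Let $w_1$ be the dipole part of $(\upsilon,W,f)$ and $w_\perp=w-w_1$. We have
shown that the system is equivalent to
\begin{equation}\label{fix}
w_\perp={\cal G}\zeta+{\cal G}_\perp{\cal R},\qquad
\mu w_1={\cal G}_1{\cal R}.
\end{equation}
The three linear operators are analytic in $\rho\in[0,1]$ and bounded in the
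norms of every level $j\ge0$.

Substitute $w=\mu\hat w$ and $\zeta=\mu\hat\zeta$. Then
\[
\hat w={\cal G}\hat\zeta+(\mu{\cal G}_\perp+{\cal G}_1)\,
\mu^{-2}{\cal R}(\rho,\mu\hat\zeta,\mu\hat w).
\]
The last factor is analytic also at $\mu=0$, and it vanishes to second order in
$(\hat\zeta,\hat w)$. The implicit function theorem and the compactness of
$[0,1]$ give $\Phi$, and uniqueness among small $\hat w$. Since
$\ol U-U_0=\av\upsilon+\av{x\upsilon}$, the last estimate of the lemma follows
from step 2.

It remains to prove uniqueness in the larger ball $\|w\|_n\le c_2$. If
$\zeta=0$ and $w=w_1$, then $b$ is a conformal Killing field, $A=T=0$, and the
equations are linear. So ${\cal R}(\rho,0,w_1)=0$, and consequently
\[
\|{\cal R}\|\le C(\|\zeta\|_n+\|w_\perp\|_n)(\|\zeta\|_n+\|w\|_n).
\]
For small $c_1,c_2$ the first equation in (\ref{fix}) now gives
$\|w_\perp\|_n\le C\|\zeta\|_n$. The second gives
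$\|w_1\|_n\le Cc_1(\|\zeta\|_n+\|w_1\|_n)$. Hence
$\|\hat w\|_n\le Cc_1$, which is in the range where uniqueness is known.
\hfill$\Box$

\subsection{Proof of Theorem \ref{T1}}

Define $J(s)$ by (\ref{Js}) and $\Psi$ by $\ul\Psi=y$ and (\ref{Jdef}). The
integrand in (\ref{Js}) is $O(\eps^2R^{-1-2\tau})$, so $J=O(\eps)$. For $m$
near $[\frac12,2]$, both $r$ and $1/\mu$ are comparable to $R$. As $\tau\le1$,
it follows that $\|\zeta\|_n\le C\eps R^{-1-\tau}\le c_1\mu$, and Lemma \ref{L}
applies.

Equation (\ref{ode}) becomes a scalar equation for $m$, with right-hand side
bounded by $C\eps^2R^{-2-2\tau}$. This side is holomorphic, and obeys the same
bound, for complex $(J_0,z)$ and for $m$ in a complex neighbourhood of
$[\frac12,2]$ which does not depend on $s$. By Cauchy's estimate its derivative
in $m$ obeys a bound of the same form. The Picard iteration with $m(0)=m_0$ is
therefore a contraction on bounded continuous functions on $[0,\infty)$. Its
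limit is analytic in $(m_0,J_0,z)$ and satisfies
\begin{equation}\label{mest}
m(s)-m_0=O(\eps^2),\qquad M-m(s)=O(\eps^2R^{-1-2\tau}).
\end{equation}
By Cauchy's estimate again, the derivatives of $m(s)$ with respect to the
parameters converge to those of $M$, and
$\partial m(s)/\partial m_0=1+O(\eps^2)$.

Now define the Cauchy data by $\gamma=r^2\Lambda\sigma$, $\beta=b/r$ and
\[
u=\sqrt{U^2-W^2},\qquad\tanh a=W/U,\qquad k=h\sinh a,\qquad
\omega=\alpha+\rd a,
\]
\[
u\hat K=rT,\qquad u\kappa=\tfrac12(hW-\tilde p/r)+Da .
\]
Equations (\ref{ode}) and (\ref{s4}) give $H=h\cosh a$. By (\ref{s5}) and the
form of $b$, the data are in the rigid gauge and their free data are $z$. The
omitted components of (\ref{s3}) hold by (\ref{Js}). So (\ref{e12}) and
(\ref{e3}) are satisfied. Conversely, any solution in the rigid gauge satisfies
(\ref{Js}) and (\ref{ode})--(\ref{s5}). If $\|w\|_n\le c_2$, it coincides with
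ours by Lemma \ref{L} and uniqueness for (\ref{ode}).

Statement 1 is visible from the formulae; only $\kappa$ involves $z''$.
Differentiating $w=\mu\Phi(\rho,\zeta/\mu)$ gives
$\|(R\partial_s)^jw\|_n\le C\eps R^{-1-\tau}$ for $j\le n-1$. Together with
(\ref{mest}) this proves the regularity and statement 3. In the same way,
variations of $w$ with respect to the parameters are $O(R^{-1-\tau})$, which
was used in section 5. \hfill$\Box$

\subsection{Proof of Theorem \ref{T5}}

We first derive an exact formula by the method of Geroch \cite{Geroch}, with
the mixed term treated as in \cite{BHMS}, \cite{BJ}. Divide (\ref{s1}) by $U$
and take the mean. Since $\dv\alpha=0$, we have
$\av{\alpha\cdot\rd W/U}=\av{\tanh a\;\alpha\cdot\rd\ln U}$. Hence
\[
(2/\ol U-4\rho^2)(1+{\cal V})=1-3\rho^2-{\cal D},
\]
where
\begin{align*}
&{\cal D}=\big\langle|\rd\ln U|^2+|\alpha|^2+{\cal S}
+\tanh a\,(2\alpha\cdot\rd\ln U-{\cal P})\big\rangle,\\
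&{\cal V}=\ol U\;\ol{U^{-1}}-1
=\big\langle\Lambda(U-\ol U)^2/(U\ol U)\big\rangle .
\end{align*}
Equation (\ref{ode}) can be written as $2m'=r'(1+\rho^2-2/\ol U)$, so
\begin{equation}\label{ger}
2m'=r'\big[{\cal D}+(2/\ol U-4\rho^2){\cal V}\big].
\end{equation}

Next we estimate $w$ at the level of the energy. With unmarked norms in
$L^2(S^2)$, let
\[
e_z:=\|x\|_{H^1}+\|y/r^2\|_{H^1}+\|rx'\|+\|y'/r\|+\|X/r\|+\|rY\|,\qquad
e:=e_z+|J|/r^2 .
\]
For $l\ge2$ we have $\frac47\le{\cal B}\le1$ and $\frac23\le{\cal M}\le1$, so
$\cal E$ is comparable to $e_z^2$. By (\ref{Js}), $|J'|\le Cre_z^2$. Write
$\sd(\Psi-y)=c^iZ_i$. Then (\ref{Jdef}) and its derivative give
$|c+3J|\le C\eps r^2e$ and $|c'|\le Cre^2$. In particular $\|\zeta\|_0\le Ce$.

Every term of $\cal R$ is built from a product of two factors. One is bounded
in $C^1$ by $C(\|\zeta\|_n+\|w\|_n)\le C\eps\mu$. The other is bounded by
$C(\|\zeta\|_0+\|w\|_0)$ in $L^2$, except for the factors $\Delta x$,
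$\nabla\alpha$, $\rd\Psi'/r$ and $\rd\tilde p$. These occur linearly, only in
(\ref{s1})--(\ref{s3}), and obey the same bound in $H^{-1}$. So (\ref{fix}) at
level $j=0$ gives $\|w-{\cal G}\zeta\|_0\le C\eps(\|\zeta\|_0+\|w\|_0)$, and
therefore
\begin{equation}\label{tame}
\|w-{\cal G}\zeta\|_0\le C\eps e .
\end{equation}

The bracket in (\ref{ger}) is a quadratic form in
$U-\ol U$, $\rd U$, $\alpha$, $A$, $T$. Its coefficients are uniformly within
$C\eps$ of their Schwarzschild values. By (\ref{tame}) it equals
\[
\Big\langle\frac{\upsilon L_0\upsilon}{U_0^2}+|\alpha|^2
+\frac{|A|^2+|T|^2}{2U_0^2}\Big\rangle+O(\eps e^2),
\]
evaluated on the linear solution of (\ref{lin}). That solution has
\begin{align*}
&\upsilon=-\tfrac12U_0{\cal B}x,\qquad
A=-\tfrac12{\cal C}\big(\rd\Delta^{-1}F+\tfrac12\sd\Delta^{-1}rY\big),\\
&T=-r^{-1}{\cal C}\big(\tfrac12\rd(\Delta+2)^{-1}X+\sd(\Delta+2)^{-1}y'\big).
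\end{align*}
By (\ref{divC}),
$\av{|{\cal C}(\rd f_1+\sd f_2)|^2}=2\sum_i\av{f_i\Delta(\Delta+2)f_i}$. Also
$\av{|3J^iZ_i|^2}=6|J|^2$. Comparing with (\ref{E}) we obtain
\begin{equation}\label{dens}
2m'=(1+O(\eps))\,\rho U_0\,\big({\cal E}+6|J|^2/r^4\big)\ \ge0 .
\end{equation}
By (\ref{mest}), replacing $m(s)$ by $m_0$ in the coefficients only changes the
factor $1+O(\eps)$.

Finally we replace $J(s)$ by $J_0$. Note that $\cal H$ is comparable to
$\int\rho\,e_z^2\,\rd s$ and that $e_z\le C\eps/R$. For any $s_*>0$,
\[
\int_0^1e_z^2\,\rd s\le C(\eps^2s_*+{\cal H}/s_*),\qquad
\int_1^sre_z^2\,\rd s\le C\eps\int_1^se_z\,\rd s\le C\eps\sqrt{s{\cal H}} .
\]
Taking $s_*=\sqrt{\cal H}/\eps$ we get $|J(s)-J_0|\le C\eps\sqrt{R{\cal H}}$
(if ${\cal H}=0$ then $z=0$ and $J=J_0$). Hence
$\int R^{-4}\big||J|^2-|J_0|^2\big|\rd s\le C\eps({\cal H}+|J_0|^2)$. Since
$\int_{2m_0}^\infty3r^{-4}\rd r=1/(8m_0^3)$, integration of (\ref{dens}) proves
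the theorem. \hfill$\Box$

\section{Symplectic potential and boundary terms}

\subsection{Proof of (\ref{theta})}

The computation trades $u$ for the boost angle, as Kucha\v r \cite{Kuchar} did
in spherical symmetry. Dividing densities by $\sqrt{\det\sigma}$, we have
\begin{equation}\label{Pdg}
P^{kl}\delta g_{kl}=-2\lambda k\,\delta u+2\lambda\,\omega\cdot\delta\beta
-u(k+2\kappa)\,\delta\lambda .
\end{equation}
By G2, $k\,\delta u=h\,\delta W-hU\delta a$ and $\lambda hU=D\lambda$. So the
right-hand side equals
\[
-2\lambda h\,\delta W-(hW+2q)\delta\lambda+2\lambda\alpha\cdot\delta\beta
+2\big[(D\lambda)\delta a+\lambda\,\rd a\cdot\delta\beta
-(Da)\delta\lambda\big].
\]
Because $\delta(D\lambda)=D\delta\lambda-\dv(\lambda\delta\beta)$, the bracket
is
\[
\delta(aD\lambda)-D(a\,\delta\lambda)+\dv(a\lambda\,\delta\beta).
\]
It produces the boundary term of (\ref{theta}) and the term $2\lambda haU$.

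The other three terms equal $-2\delta(\lambda hW)$ plus
\[
2\lambda W\delta h+p\,\delta\lambda+2\lambda\alpha\cdot\delta\beta .
\]
Insert $\delta h=-2h\,\delta r/r$ and
$\delta\lambda=r^2\delta x+2\lambda\,\delta r/r$. This expression becomes
\[
r^2(p-2\alpha\cdot\beta)\,\delta x+2\,\sd\Psi\cdot\delta(\Lambda\beta)
+2\lambda(p-2hW)\,\delta r/r .
\]
The integrals of these three terms over the sphere are $\oint X\delta x$ by G1,
$-\oint y\,\delta Y$ by G3, and zero by G4. This proves (\ref{theta}).

\subsection{Proof of (\ref{ham})}

Write $\partial_t=N{\bf n}+\vec N$, with shift $\vec N=N^\perp\nu+N^{\|}$. We
use the identity of Regge and Teitelboim \cite{RT}. For a vacuum evolution and
a variation which preserves the constraints, it states that
\[
\int_V(\dot g_{kl}\delta P^{kl}-\dot P^{kl}\delta g_{kl})
=\Big[\oint B\Big]_{s_0}^{s_1},
\]
where, with ``$|$'' the covariant derivative of $g$,
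\begin{align*}
B={}&\lambda\nu^l\big[N(\delta g_{kl}{}^{|k}-(\tr\delta g)_{|l})
-N^{|k}\delta g_{kl}+N_{|l}\tr\delta g\big]\\
&+2N^k\delta(P^s{}_k)-N^sP^{kl}\delta g_{kl}.
\end{align*}
In the first line we use the variation of the mean curvature,
\[
\nu^l(\delta g_{kl}{}^{|k}-(\tr\delta g)_{|l})
=-2\delta H-H\,\delta\lambda/\lambda-\dv_\gamma\delta g(\nu,\cdot).
\]
In the second we use $P^s{}_A=\lambda\omega_A$,
$P^s{}_s=\lambda(\omega\cdot\beta-uk)$ and (\ref{Pdg}). Modulo divergences on
the sphere we arrive at a form of Kijowski's boundary formula \cite{Kij}:
\begin{align*}
B={}&-2\lambda(N\delta H+N^\perp\delta k)-(NH+N^\perp k)\,\delta\lambda\\
&+2(\nu N+N^\perp\kappa)\,\delta\lambda+2N^{\|}\cdot\delta(\lambda\omega).
\end{align*}

By (\ref{theta}), $16\pi$ times the left-hand side of (\ref{ham}) equals
$[{\cal F}]_{s_0}^{s_1}$, where
${\cal F}=\oint(B+2\dot\lambda\,\delta a-2\dot a\,\delta\lambda)$. Now
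\begin{align*}
&N\delta H+N^\perp\delta k=W_t\,\delta h+hU_t\,\delta a,
&&NH+N^\perp k=hW_t,\\
&\dot\lambda=\lambda hU_t+\dv(\lambda N^{\|}),
&&q_t=\nu N+N^\perp\kappa-\dot a+N^{\|}a .
\end{align*}
With $\omega=\alpha+\rd a$ all terms containing $\delta a$ cancel, and
\[
{\cal F}=\oint\big[-2\lambda W_t\,\delta h+(2q_t-hW_t)\,\delta\lambda
+2N^{\|}\cdot\delta(\lambda\alpha)\big].
\]
Suppose that $\delta x=\delta y=0$ on the sphere. The first two terms give
$8\pi r\,\delta r\,\ol{(hW_t+2q_t)}$. This is $16\pi{\cal N}\delta m$, because
$\delta m=\frac12(1+\rho^2)\delta r$. Moreover
$\delta(\lambda\alpha)=\Lambda\,\delta c^jZ_j$. By (\ref{Nw}) and (\ref{Jdef})
the last term is therefore $16\pi\,\varpi\cdot\delta J$. This proves
(\ref{ham}).

\subsection{Evolution of the horizon charges}

On $S_0$ we have $\theta_0=\theta_1=0$ for all $t$. By Remark 1, the pair
$(U_t,W_t)$ is annihilated there by an $O(\eps)$ perturbation of $-\Delta+1$,
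so it vanishes. The horizon is thus a fixed surface in spacetime, and
$\dot m_0=0$. Its metric is fixed too. So is $\alpha$, which is the
divergence-free representative of its normal connection. In our coordinates
both evolve by ${\cal L}_{N^{\|}}$.

By G1, $N^{\|}$ is a conformal Killing field, that is, a rotation plus $\rd f_1$
with $f_1$ a dipole. The dipole part of $\Lambda$ remains zero, which gives
$\oint\Lambda|\rd f_1|^2=0$. Hence $N^{\|}=-\varpi^j(0)Z_j$. From (\ref{Jdef})
and $[Z_i,Z_j]=-\varepsilon_{ijk}Z_k$ we get $\dot J_0=\varpi(0)\times J_0$.

\section{Existence of the gauge}

We prove Theorem \ref{T2}. The estimates below also hold after applying
$R\partial_s$, $R\partial_t$ and angular derivatives, up to any prescribed
order, provided $n'$ is large enough.

\subsection{The spheres}

Near each $S_{t,s}$ we look for a framed sphere with
\begin{equation}\label{rig}
\theta_1-2s/r^2=0,\qquad\theta_0=0,\qquad\dv_\gamma\alpha=0,
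\end{equation}
where $r$ is its own area radius. Rescale so that $S_{t,s}$ has unit radius.
Nearby framed spheres are parametrized by
$\xi=(U,W,q)\in H^{j+2}\times H^{j+2}\times H^{j+1}$, with $j$ large, as
follows. We move along background geodesics with velocity $Ue_1+We_0$ and
transport the frame. We then project the frame on the normal bundle,
orthonormalize it, and boost it by $q$.

To remove the shift of $t$ we require $\av{hW+2q}=0$. This functional equals
$1+\rho^2$ on the Killing field $\partial_t$, so each nearby framed sphere
satisfies the requirement for exactly one nearby $t$.

With the last entry multiplied by the area density, the left-hand sides of
(\ref{rig}) define a map to $H^j\times H^j\times H^{j-1}$ whose last component
has zero mean. For large $n'$ it is as differentiable as we need in $\xi$ and in
the metric. By Remark 1 its derivative at $S_{t,s}$ for ${\bf g}={\bf g}_0$ is,
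up to constant factors,
\begin{equation}\label{op}
(U,W,p)\mapsto\big(L_0U+4\rho^2\av U,\ L_0W+\rho p,\ \Delta p\big),\qquad
\av p=4\rho\av W .
\end{equation}
As in Appendix A.1, this is an isomorphism for $\mu>0$. For $s$ in any bounded
interval, including $s=0$, the implicit function theorem gives a locally unique
solution $\xi=O(\eps)$.

For large $s$ we also translate $t$ to zero. On a fixed neighbourhood of the
unit sphere the rescaled metric is ${\bf g}_\mu+\mu{\bf e}$. Here ${\bf g}_\mu$
is the Schwarzschild metric of mass $\mu/2$, and ${\bf e}=O(\eps R^{-\tau})$.
We seek the sphere as the image of the Minkowskian graph $\mu\xi$ under a
Poincar\'e transformation $\exp\Gamma$. The generator $\Gamma\in{\mathbb R}^6$
consists of a space translation and a boost, and the components $U,W$ of $\xi$
now have no dipole part. At $\mu=0$ the conditions (\ref{rig}) hold identically
in $(\Gamma,\xi,{\bf e})$. We may therefore divide them by $\mu$ and keep
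differentiability at $\mu=0$.

Let us compute the derivative of the divided map at
$\mu=\Gamma=\xi={\bf e}=0$. With respect to $\xi$ it is (\ref{op}) with
$\rho=1$. By rotational symmetry, $\Gamma$ induces a purely dipole deformation
of the sphere in ${\bf g}_\mu$, of the form
\[
U=U_\Gamma+O(\mu),\qquad W=W_\Gamma+O(\mu),\qquad p=\mu p_\Gamma+O(\mu^2).
\]
Here $(U_\Gamma,W_\Gamma)$ runs over all pairs of dipoles, and $p$ vanishes at
$\mu=0$ by Poincar\'e invariance. Since $L_0=3\mu$ on dipoles, the dipole part
of the derivative is
\[
\big(3U_\Gamma,\ 3W_\Gamma+p+p_\Gamma,\ -2(p+p_\Gamma)\big),
\]
where $p$ now comes from $\xi$. This is invertible. For small $\mu$ the
implicit function theorem gives a solution. It vanishes when ${\bf e}=0$, so
$(\Gamma,\xi)=O(\eps R^{-\tau})$.

This solution is unique in a neighbourhood independent of $\mu$. Indeed, every
nearby framed sphere is, for suitable $t$, the image under some $\exp\Gamma$ of
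a small graph $\hat\xi$ of the above type. The operator (\ref{op}) with
$\rho=1$ is bounded below on such graphs. So (\ref{rig}) implies
\[
\|\hat\xi\|\le C\|\hat\xi\|^2+C\mu(|\Gamma|+\|\hat\xi\|+\|{\bf e}\|),
\]
and $\hat\xi/\mu$ is small. Where both constructions apply they give the same
spheres, with labels $t$ differing by $O(\eps)$. We interpolate between the
labels and obtain one family parametrized by $(t,s)$.

We need two consequences, stated in the rescaled units.

(i) Consider $\gamma/r^2-\sigma$, $\alpha$, $\hat\chi_0$ and $\hat\chi_1$. They
vanish when $\mu=0$, and also when $\Gamma=\xi={\bf e}=0$. Hence they are
$O(\eps R^{-1-\tau})$.

(ii) The normal velocity, tangential velocity and boost rate of the family in
the directions $\partial_s$ and $\partial_t$ differ from their Schwarzschild
values by $O(\eps R^{-\tau})$.

\subsection{The hypersurfaces and their free data}

A curve $t=t(s)$ in this family sweeps out a hypersurface. Condition G4 is
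linear in the tangent vector of the curve. By (ii), $r\,\ol{(hW+2q)}$ equals
$1+\rho^2+O(\eps R^{-\tau})$ on $\partial_t$ and $O(\eps R^{-\tau})$ on
$\partial_s$. So G4 is an ordinary differential equation
$\rd t/\rd s=O(\eps R^{-\tau})$, regular at $s=0$. For $|t(0)|\le\frac18$ its
unique solution stays in $|t|\le R/4$ and exists for all $s$. Along it $U-U_0$
and $W$ are $O(\eps)$, so the hypersurface is spacelike and satisfies G2. We
label it by $t(0)$.

Each sphere has conformal coordinates satisfying G1, unique up to a rotation
(\cite{GJKL}, Theorem 1). Near the round metric they depend differentiably on
the metric, by the implicit function theorem. Indeed, $\cal C$ maps onto the
traceless tensors, and the dipole condition on $\Lambda$ removes the gradient
fields from its kernel. By (ii), $r\beta=O(\eps R^{-\tau})$ in these
coordinates.

An $s$-dependent rotation adds a combination of the $Z_i$ to $\beta$. Since
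$\av{\Lambda Z_i\cdot Z_j}$ is invertible, G3 determines its angular velocity,
which is $O(\eps R^{-1-\tau})$. One constant rotation remains free. This proves
the uniqueness statements, and the estimates (i), (ii) are preserved.

It remains to estimate the free data. By (i), $x$, $\alpha$, $A$ and $T$ are
$O(\eps R^{-1-\tau})$, and hence so is $y/r^2$. From ${\cal C}b=-2A/\Lambda$ the
same bound holds for the part of $b$ with $l\ge2$. It also holds for $xb$, and
therefore, by G3, for $rY=2\curl(b+xb)$. As $\bf g$ is a vacuum metric,
(\ref{s3}) is satisfied. It gives the same bound for $\rd\tilde p$, and so for
$X/r$.

Thus $|m_0-1|+|J_0|+\|z\|\le C\eps$. By (i) and (ii) we also have
$\|w\|_n\le C\eps\le c_2$. The uniqueness part of Theorem \ref{T1} identifies
the induced Cauchy data with those constructed from $(m_0,J_0,z)$.
\hfill$\Box$

\end{document}
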